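\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{intronot}{Notation}
\numberwithin{equation}{section}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Kos}{\operatorname{Kos}}
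\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[D\'evissage and strong generation]{D\'evissage for strong generation \\ in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Lank showed that the bounded derived category of a Noetherian scheme is classically generated by a perfect complex and its restrictions to integral subschemes of the singular locus. We determine exactly when this d\'evissage yields a strong generator, provided the singular locus is closed and J-2: the scheme must have finite dimension, and one explicit object must classically generate over each complete local ring. An example shows that the J-2 condition cannot be dropped. As a consequence, a Noetherian scheme, separated or not, is quasi-excellent of finite dimension if and only if the bounded derived category of every finite scheme over it has a strong generator. This is a converse to a theorem of Aoki.
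\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of cones needed for d\'evissage on a Noetherian scheme. D\'evissage rebuilds every bounded complex of coherent sheaves from a supply of objects attached to closed subschemes. We ask when finitely many of these objects and a fixed number of cones are enough, and we answer in terms of complete local rings.

The language comes from \cite{BVdB}. For a collection $\mathcal{S}$ of objects in a triangulated category $\mathcal{T}$, let $\gen{\mathcal{S}}_n$ consist of the objects obtained from $\mathcal{S}$ by shifts, finite sums, retracts and at most $n-1$ cones. The collection \textit{classically generates} $\mathcal{T}$ if every object lies in some $\gen{\mathcal{S}}_n$. It \textit{strongly generates} $\mathcal{T}$ if one $n$ works for all objects. A single object that strongly generates exists precisely when the Rouquier dimension \cite{Rouquier} is finite.

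Let $X$ be a Noetherian scheme and $P$ a classical generator for $\Perf(X)$. Globalizing a theorem of Takahashi \cite{Takahashi}, Dey and Lank \cite{DL} proved that $\Db(X)$ is classically generated by $P$ and the objects $\RR i_\ast\LL i^\ast P$, where $i\colon Z\to X$ runs over the integral closed subschemes inside the singular locus $\sing(X)$. This family is usually infinite, and the number of cones is not bounded.

The main existence theorem for strong generators is due to Aoki \cite{Aoki}, following Rouquier \cite{Rouquier} and Neeman \cite{Neeman}. It applies to separated quasi-excellent schemes of finite dimension. Quasi-excellence is not necessary, as regular rings show. Beyond that case, \cite{DLT} characterizes strong generation for all integral quotients of a ring at once by the nonvanishing of cohomology annihilators. In \cite{DLMO} the authors ask how strong generation of the singularity category can be characterized, and answer through annihilators for rings with isolated singularities. Letz \cite{Letz} showed that over a ring strong generation can be checked at the primes, if a uniform bound on the number of cones is already known.

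Our main result gives a necessary and sufficient condition in which no uniformity is assumed. Recall that a scheme is \textit{J-2} if every scheme of finite type over it has open regular locus. This is the usual hypothesis for the existence of classical generators \cite{ELS,IT}. We impose it only on the singular locus.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{A}
Let $X$ be a Noetherian scheme whose singular locus is closed and J-2, and let $P$ be a classical generator for $\Perf(X)$. Set $Z_0=X$, and let $Z_{j+1}$ be $\sing(Z_j)$ with its reduced structure. Then the finite sum
\[
G=\bigoplus_{j\geq 0}P\otimes\cO_{Z_j}
\]
is a classical generator for $\Db(X)$, and the following are equivalent:
\begin{enumerate}
\item $\Db(X)$ has a strong generator;
\item $\Db(X)$ is strongly generated by $P$ and finitely many objects $\RR i_\ast\LL i^\ast P$, with $i\colon Z\to X$ an integral closed subscheme contained in $\sing(X)$;
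\item $G$ is a strong generator for $\Db(X)$;
\item $\dim X<\infty$, and $\Db(\cO_{X,x})$ has a strong generator for every $x\in X$;
\item $\dim X<\infty$, and $\widehat{G}_x$ is a classical generator for $\Db(\widehat{\cO}_{X,x})$ for every closed point $x\in\sing(X)$.
\end{enumerate}
\end{introthm}

One would like the same criterion for any classical generator on any Noetherian scheme. That statement is false. Example~\ref{ex:counter} is a two-dimensional domain, singular exactly along a regular curve, for which $G$ classically generates and (4) and (5) hold, while (1) fails.

When the singular locus is quasi-excellent, the criterion becomes purely geometric.

\begin{introcor}\label{B}
Let $X$ be a Noetherian scheme whose singular locus is closed and quasi-excellent. Then $\Db(X)$ has a strong generator if and only if $\dim X<\infty$ and, for every closed point $x\in\sing(X)$, the scheme $\Spec\widehat{\cO}_{X,x}$ is regular away from the preimage of $\sing(X)$.
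\end{introcor}

In particular, the classical generator found in \cite{DL} for a projective scheme with isolated singularities is strong exactly when these singularities remain isolated after completion. For local rings with an isolated singularity, sufficiency is in \cite{DLT}; see \cite{DKLO} for the link between this condition and cohomology annihilators. Our methods also remove separatedness from Aoki's theorem and prove its converse.

\begin{introcor}\label{C}
For a Noetherian scheme $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is quasi-excellent and $\dim X<\infty$;
\item $\Db(Y)$ has a strong generator for every scheme $Y$ of finite type over $X$;
\item $\Db(Y)$ has a strong generator for every integral scheme $Y$ finite over $X$.
\end{enumerate}
\end{introcor}

If all coherent sheaves on the singular locus are allowed, then the number of cones can be bounded with no condition on that locus.

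\begin{introprop}\label{D}
Let $X$ be a Noetherian scheme of finite dimension and $P$ a classical generator for $\Perf(X)$. Then $P$ and the coherent sheaves supported in $\sing(X)$ strongly generate $\Db(X)$.
\end{introprop}

The proof of Theorem~\ref{A} has three parts. First, the number of cones needed to generate over a local ring does not change under completion. Second, bounds at the local rings glue on any Noetherian scheme; for Zariski descent on separated schemes see \cite{Neeman,DLM}, and for a local-to-global principle for classical generation see \cite{BILMP}. Third, and this is the main difficulty, a bound at a point spreads out to a dense open subset of its closure. For this we prove that the formal completion of a Noetherian scheme along an integral J-2 subscheme has a quasi-excellent stalk at its generic point (Theorem~\ref{thm:stalk}). This is a generic form of the lifting theorem of Nishimura--Nishimura and Gabber \cite{KS}, with no assumption on formal fibres.

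\begin{intronot}
For a Noetherian scheme $X$, we write $\Db(X)$ for the derived category of complexes with bounded coherent cohomology, and $\Perf(X)$ for the perfect complexes. We put $\Db(R)=\Db(\Spec R)$. Tensor products of complexes are derived. The pullback of $G$ to $\widehat{\cO}_{X,x}$ is $\widehat{G}_x$, a sum of countably many copies of $G$ is $G^{(\NN)}$, and $\Kos(-)$ is the Koszul complex.
\end{intronot}

\section{Generation}

This section fixes terminology and states the results that we quote.

\begin{definition}
Let $\mathcal{S}$ be a collection of objects in a triangulated category. Put $\gen{\mathcal{S}}_0=0$, and let $\gen{\mathcal{S}}_1$ consist of the retracts of finite sums of shifts of objects of $\mathcal{S}$. For $n\geq2$, let $\gen{\mathcal{S}}_n$ consist of the retracts of objects $E$ in a triangle $E'\to E\to E''\to E'[1]$ with $E'\in\gen{\mathcal{S}}_{n-1}$ and $E''\in\gen{\mathcal{S}}_1$. The union of these is $\gen{\mathcal{S}}$.

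For a flat map $R\to S$ of Noetherian rings and $G\in\Db(R)$, set
\[
\tau(S,G)=\inf\{n : \Db(S)=\gen{S\otimes_RG}_n\}\in\NN\cup\{\infty\}.
\]
\end{definition}

\begin{remark}\label{rmk:basic}
We use the following standard facts freely.
\begin{enumerate}
\item If $H\in\gen{G}_a$, then $\gen{H}_b\subseteq\gen{G}_{ab}$. So if a strong generator exists, every classical generator is strong.
\item On $\Db$, restriction to an open subscheme or to a local ring is essentially surjective. So $\tau$ does not increase under localization.
\item A classical generator for $\Db(X)$ is perfect exactly on the regular locus, which is then open.
\item A regular ring $R$ has $\tau(R,R)\leq\dim R+1$; see \cite[\S8]{Christensen}.
\item $\Perf(X)$ has a classical generator \cite[Theorem 3.1.1]{BVdB}. Its pullback along an affine morphism or an open immersion is again one.
\end{enumerate}
\end{remark}

A map $f$ is \textit{$G$-coghost} if $\Hom(f,G[i])=0$ for all $i$. Part (1) below is \cite[Theorem 24]{OS}. Parts (2) and (3) are in \cite[\S2, Corollary 3.4, Proposition 3.5]{Letz}.

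\begin{theorem}\label{thm:level}
Let $R$ be a Noetherian ring, $E,G\in\Db(R)$ and $n\geq1$.
\begin{enumerate}
\item $E\in\gen{G}_n$ if and only if every composite of $n$ $G$-coghost maps in $\Db(R)$ with target $E$ is zero.
\item If $S$ is a faithfully flat Noetherian $R$-algebra and $S\otimes_RE\in\gen{S\otimes_RG}_n$, then $E\in\gen{G}_n$.
\item The set of primes $\fq$ with $E_\fq\in\gen{G_\fq}_n$ is open. If it is all of $\Spec R$, then $E\in\gen{G}_n$.
\end{enumerate}
\end{theorem}

\begin{definition}
A Noetherian scheme $T$ is \textbf{quasi-excellent} if it is J-2 and its local rings have geometrically regular formal fibres. A \textbf{covering} of $T$ is a finite family of $T$-schemes $Y_i$ of finite type for which there are a proper surjection $V\to T$, an open cover $V=\bigcup V_i$, and $T$-morphisms $V_i\to Y_i$.
\end{definition}

\begin{theorem}\label{thm:quoted}
Let $R$ be a Noetherian ring.
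\begin{enumerate}
\item \textup{(Gabber)} A quasi-excellent Noetherian scheme has a covering by regular affine schemes.
\item \textup{(Aoki)} If $\dim R<\infty$ and $\Spec R$ has a covering by regular affine schemes, then $\Db(R)$ has a strong generator.
\item \textup{(Nishimura--Nishimura, Gabber)} If $R$ is $I$-adically complete and $R/I$ is quasi-excellent, then $R$ is quasi-excellent.
\end{enumerate}
\end{theorem}

Part (1) is weak local uniformization \cite{ILO}, in the form stated in \cite[\S3]{KS}, applied to each irreducible component. Since a covering is an $h$-cover, part (2) is \cite[Theorem 5.1]{Aoki} combined with the results recalled in \cite[\S2]{Aoki}. Part (3) is \cite[Main Theorem 1]{KS}.

\section{Results}

\subsection{Completion and gluing}

We begin with local rings.

\begin{lemma}\label{lem:completion}
Let $(R,\fm)$ be a Noetherian local ring and $G\in\Db(R)$. Then
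\[
\tau(R,G)=\tau(\widehat{R},G)\geq\dim R.
\]
This number is finite if and only if $\widehat{G}=\widehat{R}\otimes_RG$ is a classical generator for $\Db(\widehat{R})$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:level}(2) gives $\tau(R,G)\leq\tau(\widehat{R},G)$. Conversely, suppose $n=\tau(R,G)$ is finite. A complex over $\widehat{R}$ whose cohomology has finite length is extended from $\Db(R)$, so it lies in $\gen{\widehat{G}}_n$. Suppose that some $E\in\Db(\widehat{R})$ does not. Then there is a nonzero composite $f\colon F\to E$ of $n$ $\widehat{G}$-coghost maps. Given $x\in\fm$, Krull's intersection theorem yields $a$ with $f\notin x^a\Hom(F,E)$. So the composite $F\to E\to E\otimes\Kos(x^a)$ is nonzero, and it is still a composite of $n$ coghost maps. Repeating this for each generator of $\fm$ makes the cohomology of the target have finite length. This contradicts Theorem~\ref{thm:level}(1), and the equality follows.

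The last assertion holds because $\widehat{R}$ is excellent, so that $\Db(\widehat{R})$ has a strong generator by Theorem~\ref{thm:quoted}.

The inequality is a weak form of the main theorem of \cite{Mifune}; here is a direct proof. Assume $R$ is complete, $d=\dim R\geq1$, and $G$ generates. Then $M=\bigoplus_iH^i(G)$ has full support. Its Cohen--Macaulay locus is open and dense, so it contains a prime $\fq$ of height $d-1$. Localize at $\fq$ and choose an $M$-regular sequence $x_1,\dots,x_{d-1}$. Each connecting map $\Kos(x_1,\dots,x_i)\to\Kos(x_1,\dots,x_{i-1})[1]$ induces zero on $H^\ast(G\otimes-)$. By the ghost lemma \cite[Lemma 4.11]{Rouquier}, their composite induces zero on $H^\ast(E\otimes-)$ for all $E\in\gen{G}_{d-1}$. It does not do so for the residue field. Hence $\tau(R,G)\geq\tau(R_\fq,G)\geq d$.
\end{proof}

For separated schemes the next lemma is essentially contained in \cite[Theorem 6.2]{Neeman}. The proof below does not need separatedness.

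\begin{lemma}\label{lem:localcoh}
Let $X$ be a Noetherian scheme and $P$ a classical generator for $\Perf(X)$. If a closed subset $Z$ of $X$ lies in an affine open $V$, then $\RR\Gamma_Z\cO_X\in\gen{P^{(\NN)}}$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_s$ define $Z$ in $V$, and let $\sigma\colon V\to\PP^s_V$ be the section $(1:f_1:\dots:f_s)$. The complex $\sigma_\ast\cO_V$ is perfect. By \cite[\S5.2]{TT}, the sum $\sigma_\ast\cO_V\oplus\sigma_\ast\cO_V[1]$ extends to a perfect complex $\mathcal{K}$ on $\PP^s_X$. Let $\pi\colon\PP^s_X\to X$ and $q\colon\PP^s_X\to\PP^s_\ZZ$ be the projections. The functor $\Phi=\RR\pi_\ast(\mathcal{K}\otimes\LL q^\ast(-))$ preserves coproducts and perfect complexes.

Let $M$ be the local cohomology complex of $\cO_{\PP^s_\ZZ}$ along the section $(1:0:\dots:0)$. By Beilinson's resolution of the diagonal, $M$ is finitely built from the objects
\[
\cO(-i)\otimes_\ZZ\RR\Gamma(\PP^s_\ZZ,M\otimes\Omega^i(i)),\qquad 0\leq i\leq s.
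\]
The second factors have bounded countable cohomology, so they lie in $\gen{\ZZ^{(\NN)}}$. Therefore $\Phi(M)\in\gen{P^{(\NN)}}$.

Local cohomology commutes with pullback, so $\Phi(M)|_V=\RR\Gamma_Z\cO_V\oplus\RR\Gamma_Z\cO_V[1]$. Thus $\Phi(M)$ is supported on the union of the disjoint closed sets $Z$ and $X\setminus V$, and it splits accordingly. The summand supported on $Z$ is $\RR\Gamma_Z\cO_X\oplus\RR\Gamma_Z\cO_X[1]$.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $X$ be a Noetherian scheme and $P$ a classical generator for $\Perf(X)$. There is an integer $c$ with the following property. If $E,G\in\Db(X)$ and $E_x\in\gen{G_x}_n$ for all $x\in X$, then $E\in\gen{P\otimes G}_{cn}$.
\end{proposition}

\begin{proof}
We first recall an argument from \cite[\S2.2]{BVdB}: for $E,H\in\Db(X)$, any map from $E$ to an object $M\in\gen{H^{(\NN)}}_m$ factors through an object of $\gen{H}_m$. For $m=1$ this holds because $\Hom(E,-)$ commutes with uniformly bounded coproducts. For $m>1$ we may assume there is a triangle $M'\to M\to M''$ with $M'\in\gen{H^{(\NN)}}_{m-1}$ and $M''\in\gen{H^{(\NN)}}_1$. Factor $E\to M''$ through $H''\in\gen{H}_1$, and let $E'$ be the fibre of $E\to H''$. Factor the induced map $E'\to M'$ through $H'\in\gen{H}_{m-1}$. Then $E\to M$ factors through the homotopy pushout of $E\leftarrow E'\to H'$, which is an extension of $H''$ by $H'$. In particular,
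\begin{equation}\label{eq:small}
\Db(X)\cap\gen{H^{(\NN)}}_m=\gen{H}_m.
\end{equation}

Now induct on the number of affine opens needed to cover $X$. The affine case follows from Theorem~\ref{thm:level}(3) and $\cO_X\in\gen{P}$. Otherwise write $X=U\cup V$, with $V$ affine and the claim known for $U$. Let $j\colon U\to X$ be the inclusion and $Z=X\setminus U$. For a constant $a$, the restrictions of $E$ to $U$ and to $V$ lie in $\gen{P\otimes G}_{an}$. In the triangle $\RR\Gamma_ZE\to E\to\RR j_\ast j^\ast E$, the outer terms are obtained from $E|_V$ and $E|_U$ by exact functors. Hence
\[
E\in\gen{P\otimes G\otimes(\RR\Gamma_Z\cO_X\oplus\RR j_\ast\cO_U)}_{2an}.
\]
By Lemma~\ref{lem:localcoh}, the last factor lies in $\gen{P^{(\NN)}}_b$ for a constant $b$. Then \eqref{eq:small} gives $E\in\gen{P\otimes P\otimes G}_{2abn}$. Since $P\otimes P\in\gen{P}$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{D}]
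Let $d=\dim X$ and $N=(d+1)^2$, and take $E\in\Db(X)$. Work first on an affine open $\Spec R$, where $E$ restricts to $E_0$. Choose triangles $L_i\to E_i\to E_{i+1}$ with $L_i\in\gen{R}_1$ and $L_i\to E_i$ surjective on cohomology. The fibre of $E_0\to E_N$ lies in $\gen{R}_N$. Write this map as $\phi_d\cdots\phi_0$, where each $\phi_i$ is a composite of $d+1$ maps that vanish on cohomology.

By Remark~\ref{rmk:basic}(4) and the ghost lemma, each $\phi_i$ vanishes at all regular primes. So the common annihilator $I$ of the $\phi_i$ has $V(I)\subseteq\sing(X)$. By Kronecker's theorem, $V(I)=V(f_0,\dots,f_d)$ for some $f_i\in I$. Since $f_i\phi_i=0$, induction on $i$ shows that $\phi_i\cdots\phi_0$ factors through $E_0\otimes\Kos(f_0,\dots,f_i)$. Thus $E_0$ is a retract of an extension of a complex supported on $V(I)$ by an object of $\gen{R}_N$.

An object of $\Db$ supported on a closed set is represented by a bounded complex of coherent sheaves supported there. So it lies in $\gen{F}_2$, where the sheaf $F$ is the sum of the cycles and boundaries. Apply this on each member of a finite affine cover, and extend the sheaves to $X$. As $\sing(X)$ is stable under specialization, we obtain a coherent sheaf $F$ supported in $\sing(X)$ with $E_x\in\gen{\cO_{X,x}\oplus F_x}_{N+2}$ for all $x$. Proposition~\ref{prop:glue} gives $E\in\gen{P\oplus(P\otimes F)}_{c(N+2)}$. Finally, $P\otimes F\in\gen{F'}_2$ for another coherent sheaf $F'$ supported in $\sing(X)$.
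\end{proof}

\subsection{Formal stalks}

Fix a Noetherian ring $R$ and a prime $\fp$. Put $A=R/\fp$, with fraction field $K$. Let $S$ be the completion of $R_\fp$, with maximal ideal $\fm$. For $g\notin\fp$, let $R_{\{g\}}$ be the $\fp$-adic completion of $R[1/g]$. The transition maps between these rings are flat. The \textit{formal stalk}
\[
B=B(R,\fp)=\varinjlim_{g\notin\fp}R_{\{g\}}
\]
is a Noetherian local ring with completion $S$ \cite[$0_{\mathrm{I}}$, 7.6.17--18]{EGA}. To \textit{shrink} is to replace $R$ by some $R_{\{g\}}$. This replaces $A$ by $A[1/g]$ and leaves $B$ and $S$ unchanged.

\begin{theorem}\label{thm:stalk}
If $R/\fp$ is J-2, then $B(R,\fp)$ is quasi-excellent.
\end{theorem}

The proof needs five lemmas. Call an ideal $\fa$ of $S$ \textit{extended} if it is generated by elements of $B$. Let $\fa_n$ be the preimage of $\fa+\fm^n$ in $R$, and put
\[
D_n(\fa)=\fa_n/(\fa_{n+1}+\fp^n).
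\]
This is a finitely generated torsion $A$-module. A \textit{pole} of $\fa$ is a height one prime of $A$ in the support of some $D_n(\fa)$.

\begin{lemma}\label{lem:poles}
Suppose $A$ is regular. An ideal $\fa$ of $S$ is extended if and only if it has finitely many poles.
\end{lemma}

\begin{proof}
Shrinking affects neither condition. If $\fa$ is extended, we may assume that $\fa=\fb S$ for an ideal $\fb$ of $R$. By generic freeness we may also assume that $\gr_\fp(R/\fb)$ is $A$-free. Then $R/(\fb+\fp^n)$ embeds in its localization at $\fp$. So $\fa_n=\fb+\fp^n$, and all $D_n(\fa)$ vanish.

Conversely, put $L_n=(\fa_{n+1}+\fp^n)/\fa_{n+1}$. The sum $\bigoplus L_n$ is a quotient of $\gr_\fp R$. Shrink so that it is $A$-free and $\fa$ has no poles. The $A$-module $\fa_n/\fa_{n+1}$ is torsion-free, so $D_n(\fa)$ embeds in $L_n\otimes_A(K/A)$. The associated primes of the latter have height one. Hence $D_n(\fa)=0$ for all $n$. The system $(\fa_n/\fp^n)_n$ therefore has surjective transition maps. Its limit is an ideal $\fb$ of $R_{\{1\}}$ with $\fb S+\fm^n=\fa+\fm^n$ for all $n$. Thus $\fb S=\fa$.
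\end{proof}

In characteristic zero, this criterion lets us pass to an excellent base.

\begin{lemma}\label{lem:zero}
If $A$ is regular and $K$ has characteristic zero, then the radical ideal $\mathfrak{s}$ defining the singular locus of $S$ is extended.
\end{lemma}

\begin{proof}
Let $A'$ be the localization of $A[T]$ at the polynomials that lie in no $\fq A[T]$ with $\fq$ of height at most one. Suppose a prime $(h_1,\dots,h_r)$ of $A[T]$ survives in $A'$. For large $N$, the coefficients of $\sum h_iT^{Ni}$ include those of every $h_i$. So the prime lies in some such $\fq A[T]$. Hence $A'$ is a Dedekind domain or a field. It has characteristic zero, so it is excellent.

Let $R'$ be the corresponding localization of $R[T]$, so that $R'/\fp R'=A'$. Its $\fp$-adic completion $C$ is quasi-excellent by Theorem~\ref{thm:quoted}(3). Let $S'$ be the completion of $C_{\fp C}$. It is also the completion of the excellent ring $S[T]_{\fm S[T]}$. So both $C\to S'$ and $S\to S'$ are regular maps. It follows that $\mathfrak{s}S'$ is the radical ideal of the singular locus of $S'$, and that it is generated by elements of $C$. By Lemma~\ref{lem:poles} for $(R',\fp R')$, it has finitely many poles.

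We have $(\mathfrak{s}S')_n=\mathfrak{s}_nR'$, because a polynomial ring over an Artinian local ring embeds in its localization at its minimal prime. So $D_n(\mathfrak{s}S')=D_n(\mathfrak{s})\otimes_AA'$, and each pole $\fq$ of $\mathfrak{s}$ gives a pole $\fq A'$ of $\mathfrak{s}S'$. Apply Lemma~\ref{lem:poles} once more.
\end{proof}

In positive characteristic $A'$ need not be excellent. We show instead that reducedness and the Jacobian ideals can be controlled directly.

\begin{lemma}\label{lem:reduced}
If $A$ is J-2 and $B$ is a domain, then $S$ is reduced.
\end{lemma}

\begin{proof}
We may assume $\dim S>0$. Let $\nu(b)=\lim_k\operatorname{ord}_\fm(b^k)/k$ be the asymptotic Samuel function. We use Rees's theory \cite[\S6.9, Chapter 10]{HS}. There is an integer $e$ such that $\nu$ takes values in $\frac1e\ZZ\cup\{\infty\}$, and $\nu(b)=\infty$ exactly when $b$ is nilpotent. Moreover, for any ideal $I$ of a Noetherian ring, the elements of asymptotic $I$-order at least $n$ form the integral closure of $I^n$.

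Put $F^j=\{b\in S:\nu(b)\geq j/e\}$ and $\Gamma_K=\bigoplus F^j/F^{j+1}$. This ring is reduced, as $\nu(b^k)=k\nu(b)$. The ring $\bigoplus F^jS_{\mathrm{red}}T^j$ is the integral closure of the excellent ring $S_{\mathrm{red}}[\fm T^e]$ in the reduced finite type algebra $S_{\mathrm{red}}[T]$, so it is finite over it. Hence $\Gamma_K$ and its normalization $N_K$ are finite over $\gr_\fm S=\gr_\fp R\otimes_AK$.

Choose a finite $\gr_\fp R$-subalgebra $N\subseteq N_K$ with $N\otimes_AK=N_K$. As $A$ is J-2, the normal locus of $N$ is open \cite[IV, \S6.13]{EGA}. It contains the generic fibre over $A$. So we may shrink until $N$ is normal, $\gr_\fp R$ is $A$-free and $R$ is $\fp$-adically complete. Then $R\subseteq B\subseteq S$ and $R\cap\fm^n=\fp^n$.

Thus $\nu$ restricts to the asymptotic Samuel function of $\fp$. For $b\in R\cap F^j$, the element $b^e$ is therefore integral over $\fp^j$. So the subring
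\[
\Gamma=\bigoplus_j(R\cap F^j)/(R\cap F^{j+1})\subseteq\Gamma_K
\]
is integral over $\gr_\fp R$. It lies in $N$, and hence is a finite $\gr_\fp R$-module. Say it is generated in degrees at most $ce$.

For $j\geq(n+c)e$, every element of $R\cap F^j$ is now congruent modulo $F^{j+1}$ to an element of $\fp^n$. By successive approximation in the complete ring $R$, every element of $R\cap F^{(n+c)e}$ differs from an element of $\fp^n$ by an element of $R\cap\bigcap_jF^j$. The latter is nilpotent, hence zero. The ideal $F^{(n+c)e}$ contains a power of $\fm$, so it is generated by elements of $R$. Thus $F^{(n+c)e}\subseteq\fm^n$ for all $n$, and the nilradical $\bigcap_jF^j$ is zero.
\end{proof}

Let $N$ be any module over an Artinian local ring. Choose a map $L\to N$ from a free module that is an isomorphism modulo the maximal ideal. It is surjective, and unique up to isomorphism. Let $I_c(N)$ be the ideal generated by the coordinates of all $\rho_1\wedge\dots\wedge\rho_c\in\bigwedge^cL$ with $\rho_i\in\ker(L\to N)$. Its formation commutes with passing to quotient rings. So for any $R$-module $M$ there is a unique ideal $I_c(M)$ of $S$ that reduces to $I_c(M\otimes_RS/\fm^n)$ for all $n$.

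Call an $A$-module \textit{tame} if it is flat and every finite family of its elements that is linearly independent over $K$ stays independent over $\kappa(\fq)$ for all $\fq$ in a nonempty open subset of $\Spec A$.

\begin{lemma}\label{lem:minors}
If $A$ is regular and $M$ is an $R$-module with $M/\fp M$ tame, then $\fa=I_c(M)$ is extended.
\end{lemma}

\begin{proof}
Let $\mathfrak{i}=\bigoplus_d(\fa_{d+1}\cap\fp^d)/\fp^{d+1}$, an ideal of $\gr_\fp R$. Choose $n\geq1$ such that $\mathfrak{i}$ is generated in degrees less than $n$. Shrink so that $D_d(\fa)=0$ for $d<n$. The ideal $I_c(M\otimes_RS/\fm^n)$ is determined by finitely many relations among finitely many generators. So after shrinking again there are $e_1,\dots,e_s\in M$ and a finite matrix $(a_{ij})$ over $R$ such that:
\begin{itemize}
\item the $e_j$ are independent in $M\otimes_R\kappa(\fq)$ for all $\fq\in\Spec A$;
\item $\sum_ja_{ij}e_j\in\fp^nM$ for all $i$;
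\item $\fa_n$ is generated by $\fp^n$ and the $c\times c$ minors of $(a_{ij})$.
\end{itemize}
By Lemma~\ref{lem:poles}, it is enough to show that $\fa$ has no poles. Localize at a height one prime of $A$, so that $R$ is local and $A$ is a discrete valuation ring. Fix $k\geq n$. We must show that $D_k(\fa)=0$. The main step is the inclusion
\begin{equation}\label{eq:lift}
\fa_n\subseteq\fa_{k+1}+\fp^n.
\end{equation}

Put $\bar R=R/\fp^{k+1}$ and $\bar M=M/\fp^{k+1}M$. Choose a surjection $L_0\to\bar M$ from a free $\bar R$-module. The kernel of $L_0/\fp L_0\to M/\fp M$ is $A$-free, and a basis of it lifts to $\ker(L_0\to\bar M)$. This gives a map $L_1\to L_0$ of free $\bar R$-modules that is injective modulo $\fp$. Its cokernel $F$ surjects onto $\bar M$, and satisfies $F/\fp F=M/\fp M$ and $\operatorname{Tor}_1^{\bar R}(F,A)=0$. By the local flatness criterion \cite[Theorem 22.3]{Mat86}, $F$ is flat over $\bar R$. Hence so is $\bigwedge^cF$.

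Lift $e_j$ to $\tilde e_j\in F$. There are $\rho_i\in\ker(F\to\bar M)$ with $\rho_i\equiv\sum_ja_{ij}\tilde e_j$ modulo $\fp^nF$. The module $F_\fp$ is free over the Artinian ring $\bar R_\fp$, so it can be used to compute $I_c(\bar M_\fp)$. Thus any wedge product of $c$ of the $\rho_i$ lies in $\fa_{k+1}\bigwedge^cF_\fp$. Since $R/\fa_{k+1}$ embeds in its localization at $\fp$, flatness shows that the product lies in $\fa_{k+1}\bigwedge^cF$. For each set $I$ of $c$ rows we obtain
\[
\sum_{|J|=c}\det(a_{IJ})\,\tilde e_J\in(\fa_{k+1}+\fp^n)\textstyle\bigwedge^cF,
\]
where $\tilde e_J$ is the wedge product of the $\tilde e_j$ with $j\in J$. In a flat module over a local ring, elements that are independent modulo the maximal ideal are independent. Apply this to the $\tilde e_J$ over $R/(\fa_{k+1}+\fp^n)$. We find that all the minors lie in $\fa_{k+1}+\fp^n$, which is \eqref{eq:lift}.

Together with $D_d(\fa)=0$ for $d<n$, this gives $\fa_{d+1}=\fa_{k+1}+\fp^{d+1}$ for $d<n$. So the generators of $\mathfrak{i}$ are represented by elements of $\fa_{k+1}$. The same then holds for every homogeneous element of $\mathfrak{i}$. For $d<k$ it follows that
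\[
\fa_k\cap\fp^d\subseteq\fa_{k+1}+(\fa_k\cap\fp^{d+1}).
\]
Iterating from $d=0$ gives $\fa_k\subseteq\fa_{k+1}+\fp^k$, as required.
\end{proof}

We apply this to K\"ahler differentials, always taken over $\ZZ$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\Omega_Q$ is flat whenever $Q$ is Noetherian and $\mathbb{F}_\ell\to Q$ or $\ZZ_{(\ell)}\to Q$ is a regular map.

\begin{lemma}\label{lem:tame}
If $A$ is J-2 of characteristic $\ell>0$, then $\Omega_R/\fp\Omega_R$ is tame after shrinking.
\end{lemma}

\begin{proof}
There is an exact sequence $0\to N\to\Omega_R/\fp\Omega_R\to\Omega_A\to0$, where $N$ is a quotient of $\fp/\fp^2$. Shrink so that $A$ is regular and $N$ is free. Then all three terms are flat, and the sequence stays exact over every $\kappa(\fq)$. Over $K$, a given finite family in the middle term lies in the span of $N$ and lifts of some $dt_1,\dots,dt_r$, where $t_i\in A$ and the $dt_i$ are independent in $\Omega_K$. So it suffices to show that the $dt_i$ stay independent in $\Omega_A\otimes\kappa(\fq)$ on a nonempty open set.

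The generic fibre of $A_1=A[X_1,\dots,X_r]/(X_1^\ell-t_1,\dots,X_r^\ell-t_r)$ is a field. As $A$ is J-2, we may invert an element of $A$ and assume that $A_1$ is regular. Let $\fq'$ be a point of $\Spec A_1\subseteq\Spec A[X]$ above $\fq$. The $X_i^\ell-t_i$ are then independent in the cotangent space of $A[X]$ at $\fq'$. That space embeds in $\Omega_{A[X]}\otimes\kappa(\fq')$, because $\mathbb{F}_\ell$ is perfect. Since $d(X_i^\ell-t_i)=-dt_i$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stalk}]
A local ring with geometrically regular formal fibres is quasi-excellent \cite[Theorems 75, 76]{Mat80}. So it suffices to show that $S\otimes_B\operatorname{Frac}(B_1)$ is regular for every finite $B$-algebra $B_1$ that is a domain.

After shrinking, $R$ is $\fp$-adically complete and $B_1=B\otimes_RR_1$ with $R_1$ finite over $R$. We may also assume that the irreducible components of $\Spec R_1/\fp R_1$ are disjoint and dominate $\Spec A$. The corresponding idempotents lift to $R_1$ and are nonzero in $B_1$, so there is only one component. Hence $\fp_1=\sqrt{\fp R_1}$ is prime, $R_1/\fp_1$ is J-2, and $B_1=B(R_1,\fp_1)$.

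We may therefore assume that $B$ is a domain and $A$ is regular. We must show that $S$ is regular at every prime $\fq$ with $\fq\cap B=0$. Note that such a prime contains no nonzero extended ideal.

Suppose $K$ has characteristic zero. The ideal $\mathfrak{s}$ of Lemma~\ref{lem:zero} is nonzero, for otherwise $S$ would be reduced and nowhere regular. So $\mathfrak{s}\not\subseteq\fq$, and we are done.

Suppose $K$ has characteristic $\ell>0$. Let $\Lambda=K$ if $\ell=0$ in $B$, and let $\Lambda$ be a Cohen ring of $K$ otherwise. Write $S=Q/I$, with $Q=\Lambda[[y_1,\dots,y_e]]$ and $I\subseteq\fm_Q^2+\ell Q$. Let $J_c$ be the ideal of $S$ generated by all $c\times c$ determinants $\det(\delta_if_j)$, where $f_j\in I$ and the $\delta_i$ are derivations of $Q$.

We claim that $J_c=I_c(\Omega_R)$. The module $\Omega_R\otimes S/\fm^n=\Omega_S\otimes S/\fm^n$ is the quotient of the free module $\Omega_Q\otimes S/\fm^n$ by the span of $dI$, and $dI\subseteq\fm_Q\Omega_Q$. Every linear form $\Omega_Q\to S/\fm^n$ lifts to a derivation of $Q$, since $Q$ is complete and $\Omega_Q/\fm_Q^k\Omega_Q$ is free over $Q/\fm_Q^k$ for all $k$. This proves the claim. By Lemmas~\ref{lem:minors} and~\ref{lem:tame}, every $J_c$ is extended.

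Let $\fP\subseteq Q$ be the preimage of $\fq$. Choose a minimal prime $\fP_0\subseteq\fP$ of $I$, and let $c$ be its height. There are $f_1,\dots,f_c\in\fP_0$ and derivations $\delta_i$ with $\det(\delta_if_j)\notin\fP_0$. If $\Lambda$ is a field, this is Nagata's Jacobian criterion \cite[Theorem 30.10]{Mat86}. Otherwise $Q/\fP_0$ has characteristic zero and is finite over a power series subring over $\Lambda$ in $e-c$ variables. Its $\Lambda$-derivations then form a module of rank at most $e-c$, so the Jacobian matrix of $\fP_0$ in the $y_i$ has rank at least $c$ modulo $\fP_0$.

By Lemma~\ref{lem:reduced}, $IQ_{\fP_0}=\fP_0Q_{\fP_0}$. So we may take the $f_j$ in $I$, which shows $J_c\neq0$. Hence $J_c\not\subseteq\fq$. Thus $I$ contains $c$ elements that are part of a regular system of parameters of $Q_\fP$. They generate a prime of height $c$ inside $IQ_\fP\subseteq\fP_0Q_\fP$. These three ideals therefore agree, and $S_\fq$ is regular.
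\end{proof}

We now return from the stalk to a neighbourhood. The first two steps below adapt the use of uniformization in \cite[\S4]{KS}.

\begin{proposition}\label{prop:spread}
If $\dim R<\infty$ and $R/\fp$ is J-2, then $\Db(R_{\{g\}})$ has a strong generator for some $g\notin\fp$.
\end{proposition}

\begin{proof}
A scheme $Y$ of finite type over $B$ has a model over some $R_{\{g\}}$. Write $Y_g$ for the base changes of this model. Say that a statement holds \textit{eventually} if it holds for all sufficiently divisible $g$. Morphisms, open covers, properness, surjectivity and flatness all descend eventually \cite[IV, \S8, 11.2.6]{EGA}. By Theorems~\ref{thm:stalk} and~\ref{thm:quoted}(1), $\Spec B$ has a covering by regular affine schemes. By Theorem~\ref{thm:quoted}(2), it is thus enough to prove that if $Y$ is regular, then $Y_g$ is eventually regular.

\textit{Step 1: if $Y$ is regular, then eventually $Y_g$ is regular at all points above $V(\fp)$.} The complete local rings at such points do not change as $g$ grows. Above the generic point of $V(\fp)$ they are complete local rings of $Y$, hence regular. Since $R/\fp$ is J-2, the points of $Y_g\otimes_RR/\fp$ at which $Y_g$ is singular form a closed set \cite[\S4]{KS}. Its image in $V(\fp)$ is constructible and misses the generic point, so it is eventually empty.

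\textit{Step 2: an integral $Y$ has a nonempty open $W$ with $W_g$ eventually regular.} Replacing $Y$ by a projective closure of an affine open, we may assume that $Y$ is proper over $B$. It is quasi-excellent, so it has a covering by regular schemes $Y_i$, witnessed by $V=\bigcup V_i$. Choose $W$ over which all $Y_i$ are flat. Descend these data, and apply Step 1 to each $Y_i$.

Lift a given $w\in W_g$ to $v\in V_g$. As $V_g$ is proper over the $\fp$-adically complete ring $R_{\{g\}}$, the point $v$ specializes to a point $v_0$ above $V(\fp)$. Choose $i$ with $v_0\in V_{i,g}$; then $v\in V_{i,g}$ too. The image of $v$ in $Y_{i,g}$ specializes to a regular point, so it is regular. By flatness, $w$ is regular.

\textit{Step 3.} Let $Y$ be regular. By Step 2 and Noetherian induction, $Y$ is a finite union of locally closed subschemes $W$ such that $W_g$ is eventually regular and $W$ is cut out by a regular sequence in an affine open of $Y$. The higher Koszul homology of such a sequence on the model is coherent and commutes with flat base change. It vanishes over $B$, so it vanishes eventually. Then $Y_g$ is regular along each $W_g$, and these eventually cover $Y_g$.
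\end{proof}

\subsection{D\'evissage}

We can now pass from pointwise bounds to a uniform one.

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian scheme and $G$ a classical generator for $\Db(X)$. Suppose that $\sing(X)$ is J-2, or that it has only finitely many closed points. The following are equivalent:
\begin{enumerate}
\item $G$ is a strong generator;
\item $\dim X<\infty$, and $\Db(\cO_{X,x})$ has a strong generator for every $x\in X$;
\item $\dim X<\infty$, and $\widehat{G}_x$ is a classical generator for $\Db(\widehat{\cO}_{X,x})$ for every closed point $x\in\sing(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Localization and Lemma~\ref{lem:completion} give $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3), and put $\tau(x)=\tau(\cO_{X,x},G_x)$. It suffices to bound $\tau$ on $X$. Indeed, Proposition~\ref{prop:glue} then provides a strong generator, and so $G$ is one.

If $\cO_X\in\gen{G}_m$, then $\tau\leq m(\dim X+1)$ on the regular locus. By Lemma~\ref{lem:completion}, $\tau$ is finite at the closed points of $\sing(X)$. It does not increase under generization. So it is finite everywhere, and we are done if there are finitely many such closed points.

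Suppose $\sing(X)$ is J-2. By Noetherian induction on this closed set, it suffices to bound $\tau$ on a nonempty open subset of the closure of each singular point. Let this point be a prime $\fp$ in an affine open $\Spec R$. By Proposition~\ref{prop:spread}, there are $C=R_{\{g\}}$ and $H\in\Db(C)$ such that $a=\tau(C,H)$ is finite. For $\fq\supseteq\fp$ with $g\notin\fq$, the rings $R_\fq$ and $C_{\fq C}$ have the same completion. So Lemma~\ref{lem:completion} gives $\tau(\fq)=\tau(C_{\fq C},G)$.

Put $b=\tau(\fp)$. Then $H\in\gen{C\otimes_RG}_b$ after localizing at $\fp C$. By Theorem~\ref{thm:level}(3), the same holds at all nearby primes. Hence $\tau(\fq)\leq ab$ for all $\fq$ in a nonempty open subset of $V(\fp)$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $X$ be a Noetherian scheme and $P$ a classical generator for $\Perf(X)$. Suppose each iterated singular locus $Z_j$, defined as in Theorem~\ref{A}, is closed. Then $G=\bigoplus_jP\otimes\cO_{Z_j}$ is a classical generator for $\Db(X)$.
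\end{lemma}

\begin{proof}
For $j\geq1$ the scheme $Z_j$ is reduced, so $Z_{j+1}$ is nowhere dense in it. Hence $Z_j$ is empty for large $j$. By the theorem of Dey and Lank \cite{DL} stated in the introduction, $\Db(Z_j)$ is classically generated by the restriction of $P$ and objects pushed forward from $\Db(Z_{j+1})$. Conclude by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{lem:flag} applies, so $(1)\Leftrightarrow(3)$. By \cite{DL}, any one object is finitely built from $P$ and finitely many of the objects in (2), so $(1)\Leftrightarrow(2)$. The rest is Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
We compare the stated condition with Theorem~\ref{A}(5). Let $\widehat{Z}_j$ be the pullback of $Z_j$ to $\Spec\widehat{\cO}_{X,x}$. The complex $\widehat{G}_x$ is perfect away from $\widehat{Z}_1$. So if it generates, then $\widehat{Z}_0\setminus\widehat{Z}_1$ is regular.

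Conversely, suppose $\widehat{Z}_0\setminus\widehat{Z}_1$ is regular. Then $\sing(\widehat{Z}_0)=\widehat{Z}_1$, because regularity descends along flat maps. For $j\geq1$ the morphism $\widehat{Z}_j\to Z_j$ is regular. So $\widehat{Z}_j$ is reduced, with singular locus $\widehat{Z}_{j+1}$. By Lemma~\ref{lem:flag}, $\widehat{G}_x$ is a classical generator.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Condition (1) passes to schemes of finite type over $X$, so it implies (2) by Corollary~\ref{B}. Clearly (2) implies (3).

Assume (3). Lemma~\ref{lem:completion}, applied on each irreducible component, gives $\dim X<\infty$. Let $\Spec R$ be an affine open of $X$, and let $R'$ be a finite $R$-algebra that is a domain. By Zariski's main theorem, $\Spec R'$ is open in an integral scheme finite over $X$. So $\Db(R')$ has a strong generator $G$. Choose $f\neq0$ such that $G$ is perfect over $R'[1/f]$. Then $R'[1/f]$ is regular. As $R'$ was arbitrary, $R$ is J-2 by Nagata's criterion \cite[Theorem 73]{Mat80}.

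By Lemma~\ref{lem:completion}, $G$ also generates over $\widehat{R'_{\fq'}}$ for every prime $\fq'$. So $\widehat{R'_{\fq'}}[1/f]$ is regular. With $L=\operatorname{Frac}(R')$, it follows that
\[
\widehat{R_\fq}\otimes_RL=\prod_{\fq'\text{ above }\fq}\widehat{R'_{\fq'}}\otimes_{R'}L
\]
is regular for every prime $\fq$ of $R$. Every finite extension of a residue field of $R$ occurs as such an $L$. So the formal fibres of $R$ are geometrically regular.
\end{proof}

Finally, we show that the J-2 hypothesis cannot be removed from Theorems~\ref{A} and~\ref{thm:main}. The construction is a version of Hochster's \cite{Hochster} over a discrete valuation ring.

\begin{example}\label{ex:counter}
Let $k=\mathbb{F}_3(t)$ and $\Lambda=k[z]_{(z)}$, and set
\[
C=\Lambda[u_i,v_i: i\geq1]/(u_i^3+v_i^2+z^{2^i}-t: i\geq1).
\]
This is a free $\Lambda$-module, and $C/zC$ is a tensor product of geometrically integral $k$-algebras. So $zC$ is prime, $C$ is a domain, and every nonzero element has the form $z^ah$ with $h\notin zC$. The ideals $\fq_i=(z,v_i)$ are prime, since passing to the quotient replaces the $i$-th tensor factor by the field $k(t^{1/3})$. An element $h\notin zC$ can lie in $\fq_i$ only if the index $i$ occurs in $h$. Let $Q$ be the localization of $C$ at the complement of $\bigcup_i\fq_i$.

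\textit{The ring $Q$ is Noetherian and regular.} Suppose an ideal of $C$ lies in no $\fq_i$. By prime avoidance it contains elements $h,h'$ that lie in no common $\fq_i$. If the index $j$ occurs in neither, then $h+u_jh'$ lies in no $\fq_i$. So the maximal ideals of $Q$ are the $\fq_iQ$. Let $\Lambda_i$ be the discrete valuation ring obtained by localizing at $(z)$ the subalgebra generated by the variables of index other than $i$. Then $Q_i=C_{\fq_i}$ is essentially of finite type over $\Lambda_i$. So it is Noetherian, and it is regular of dimension two with parameters $z,v_i$. A nonzero ideal of $Q$ has the form $z^aJ$, where $J$ contains an element $h$ lying in only finitely many maximal ideals. Then $J$ is generated by $h$ and by generators of its localizations at those ideals. So $Q$ is Noetherian.

\textit{The local conditions hold.} Let $R=Q[w]/(w^3-tz^3)$. Its completions at the closed points are the rings $\widehat{R}_i=\widehat{Q}_i\otimes_QR$, where $\widehat{Q}_i\cong\kappa_i[[z,v_i]]$ for a field $\kappa_i$. With $s=w/z-u_i$ we have
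\[
\widehat{R}_i[1/z]=\widehat{Q}_i[1/z][s]/(s^3-v_i^2-z^{2^i}).
\]
This ring is regular, because $\partial/\partial z$ takes the equation to a unit. So $R[1/z]$ is regular too. Since $R$ is free and purely inseparable over $Q$, it is a domain. As $w^3-tz^3\in(z,w)^2$, the reduced singular locus of $R$ is $V(z,w)=\Spec Q/zQ$, which is regular of dimension one. The same description holds for each $\widehat{R}_i$. By Lemma~\ref{lem:flag}, $G=R\oplus Q/zQ$ is a classical generator over $R$ and over every $\widehat{R}_i$. By Lemma~\ref{lem:completion}, it is a strong generator over every local ring of $R$.

\textit{There is no strong generator.} Suppose $\Db(R)=\gen{G}_n$. The element $z$ kills $\operatorname{Tor}^R_j(G,-)$ for $j>0$. So for every finitely generated module $M$, the element $z^n$ kills $\operatorname{Tor}^R_j(M,M)$ for $j\gg0$. In the regular local ring $T=Q_i[w]_{(z,v_i,w)}$, consider the parameter ideal $J=(w-u_iz,\,v_i,\,z^{2^{i-1}})$. We have
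\[
w^3-tz^3=(w-u_iz)^3-z^3(v_i^2+z^{2^i})\in J^2.
\]
So $M=T/J$ is an $R$-module of finite length. Its Tate resolution \cite[Theorem 4]{Tate} over $T/(w^3-tz^3)$ is nonzero in every degree, and the differentials have entries in $J$. Hence $\operatorname{Tor}^R_j(M,M)$ is a nonzero free $T/J$-module for all $j\geq0$. This forces $n\geq2^{i-1}$ for every $i$, which is impossible.
\end{example}

\begin{remark}
On an arbitrary Noetherian scheme, Lemma~\ref{lem:completion} and Proposition~\ref{prop:glue} still show that a classical generator $G$ is strong if and only if the numbers $\tau(\widehat{\cO}_{X,x},G_x)$ are bounded. Example~\ref{ex:counter} shows that in this generality boundedness cannot be weakened to finiteness at each point.
\end{remark}

\end{document}
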